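\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Notation}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathscr H}
\newcommand{\e}{\varepsilon}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\Dt}{\Delta_{\mathrm{typ}}}
\newcommand{\Df}{\Delta_{\mathrm{flat}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Forgetting time and cutoff for Internal DLA on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how long Internal DLA on a cylinder $V\times\bbZ$ takes to forget its initial profile, for every transitive base $V$. On $\bbZ_N\times\bbZ$ a typical profile is forgotten after order $N^2$ particles, which closes the logarithmic gap left by Levine and Silvestri. On this time scale the total variation distance between two lattice processes converges to the distance between two solutions of a stochastic fractional heat equation. For a general base we identify the forgetting time in terms of the spectrum and give a necessary and sufficient condition for cutoff. When cutoff occurs, the flat profile mixes in asymptotically half the time needed by a typical one. We also show that the maximal fluctuations are $O(\log|V|)$ on every vertex-transitive base graph.
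\end{abstract}

\maketitle

\section{Introduction}

Internal Diffusion Limited Aggregation (IDLA) goes back to a 1986 paper of P.~Meakin and J.~Deutch \cite{MD}, who used it to model the smoothing of a surface by diffusing particles. Random walkers are released one at a time inside a cluster, and each settles at the first empty site that it visits. On a cylinder the moving interface has a stationary regime. L.~Levine and V.~Silvestri \cite{LS} asked how long this interface takes to forget its initial profile. On $\bbZ_N\times\bbZ$ they placed the answer between $N^2$ and $N^2\log N$ particles. Here we answer their question, for all transitive bases.

Let $V$ be a set with $N$ elements. Let $P$ be a symmetric irreducible stochastic matrix on $V$, invariant under a transitive group of permutations. The main examples are the simple and lazy random walks on vertex-transitive graphs. The walk on $V\times\bbZ$ moves one level up or down with probability $1/4$ each, and otherwise takes a $P$-step within its level.

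For real $y$, let $R_y$ be the set of sites of level at most $y$. A \emph{profile} is a set $A$ with $R_{-h}\subset A\subset R_h$ for some $h$. Its volume is $|A|=\#(A\setminus R_0)-\#(R_0\setminus A)$. Its \emph{width} $\wid(A)$ is the least integer $h\geq0$ such that
\[ R_{|A|/N-h}\subset A\subset R_{|A|/N+h}. \]
Given a profile $A_t$, start a walk at a uniform point of any level $y$ with $R_y\subset A_t$, and add to $A_t$ the first site $X_{t+1}$ that it visits outside $A_t$. This defines the IDLA process $(A_t)_{t\geq0}$.

Let $\Omega$ be the set of profiles of volume zero. Adding $N$ particles and shifting down by one level defines a Markov kernel $Q$ on $\Omega$. It has a unique stationary law $\pi$ (see Corollary \ref{Cwidth}). Writing $\|\cdot\|$ for total variation distance, we study
\[ \Dt(n)=\sum_{A,A'\in\Omega}\pi(A)\pi(A')\,\|Q^n(A,\cdot)-Q^n(A',\cdot)\|,\qquad \Df(n)=\|Q^n(R_0,\cdot)-\pi\|. \]
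Both are non-increasing in $n$. Note that time $n$ corresponds to $nN$ particles.

\subsection*{Forgetting time and cutoff}
Let $1=\lambda_0>\lambda_1\geq\dots\geq\lambda_{N-1}$ be the eigenvalues of $P$. Define $q_k\geq0$, a function $Z$ and a time $\tau$ by
\begin{equation}\label{defs}
\cosh q_k=2-\lambda_k,\qquad Z(s)=\sum_{k\geq1}e^{-2q_ks},\qquad Z(\tau)=\frac12 .
\end{equation}

\begin{Theorem*}[Forgetting time]
Along any sequence of bases with $N\to\infty$, a typical profile is forgotten after order $N\tau$ particles. There is cutoff if and only if $q_1\tau\to\infty$. In that case it occurs after $N\tau$ particles for a typical profile, and after $N\tau/2$ particles for the flat one.
\end{Theorem*}

Theorem \ref{Tmain} gives the formal statement. Since $\tau\geq\frac14\log N$, there is cutoff on all transitive expanders and on the hypercube. On the torus $\bbZ_L^d$ with $d$ fixed, the forgetting time is of order $L^{d+1}$ particles and there is no cutoff.

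\subsection*{The limit profile}
On tori we compute the limiting distance exactly. For simple random walk on $\bbZ_N\times\bbZ$ the result reads as follows.

\begin{Theorem*}[Limit profile]
Let $(\cN_k)_{k\in\bbZ}$ be independent standard Gaussians. For every $\theta>0$,
\[ \lim_{N\to\infty}\Dt(\lfloor\theta N\rfloor)=\bbP\bigg(2\cN_0^2\leq\sum_{k\neq0}\frac{\cN_k^2}{e^{4\pi|k|\theta}-1}\bigg). \]
\end{Theorem*}

Theorem \ref{Ttorus} covers all dimensions and general initial laws. On the cycle we also show that the worst profile of width at most $h$, where $1\ll h\leq N$, is forgotten after $(1+o(1))\frac{1}{2\pi}N^2\log h$ particles (Theorem \ref{Tworst}).

\subsection*{Overview of related work}
The shape theorem for IDLA on $\bbZ^d$ is due to G.~Lawler, M.~Bramson and D.~Griffeath \cite{LBG}. Logarithmic fluctuation bounds were obtained by A.~Asselah and A.~Gaudilli\`ere \cite{AG} and by D.~Jerison, L.~Levine and S.~Sheffield \cite{JLS1}. The latter authors introduced the martingales obtained by summing a harmonic function over the cluster, and used them to prove Gaussian limits on $\bbZ^d$ and on $\bbZ_N\times\bbZ$ \cite{JLS2,JLS3}.

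The closest earlier works are \cite{LS}, described above, and \cite{S2}. In the latter, Silvestri bounded the forgetting time on general base graphs by $O(N\sqrt{t_{\rm mix}}\,(\log N)^2)$, where $t_{\rm mix}$ is the mixing time of the base. As $\tau\leq\log(2N)/(2q_1)=O(\sqrt{t_{\rm mix}}\log N)$, our sharp order is always smaller by at least a factor $\log N$. Recently A.~Bou-Rabee, V.~Silvestri and A.~Yadin \cite{BSY} proved Gaussian fluctuations on more general cylinders. They also gave a bound on the width, which at long polynomial times is of order $t_{\rm mix}^{1/4}(\log N)^{3/2}$. Theorem \ref{Twidth} reduces this to $O(\log N)$, the bound known for the cycle from \cite{JLS3,LS}.

The Ornstein--Uhlenbeck picture behind our limit profile appears in Silvestri's work on Hastings--Levitov growth \cite{S1}. There the cluster is observed from a positive distance. The mean value property turns the observation into a sum of martingale differences, and the shape theorem makes their quadratic variation asymptotically deterministic. The limit is a process of holomorphic functions whose coefficients are Ornstein--Uhlenbeck processes with rates $|k|$. The IDLA martingales behave similarly. The new step is to show that these distant observations carry \emph{all} the memory of the process. On the cycle, convergence in the weak topology of holomorphic functions used in \cite{S1} then implies convergence of total variation distances between the full lattice configurations.

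For this step we reorder the particles as in the water level coupling of \cite{LS}. Coupling the resulting walks one by one costs a logarithm, so we compare only their unordered positions. We do so through a complex Wick formula, a device used for permutation mixtures by Y.~Han and J.~Niles-Weed \cite{HN}. The condition $q_1\tau\to\infty$ is the $L^2$ cutoff criterion of \cite{CS} for the kernel $K$ of Lemma \ref{LK}. A similar factor of two between initial conditions occurs for the Ising model \cite{LuS}.

\subsection*{Organization of the paper}
Section \ref{Sprel} contains estimates for the walk, and Section \ref{Swidth} bounds the width. Section \ref{Smom} studies the martingales, which give the lower bounds on total variation. Section \ref{Scoup} gives the upper bounds. The two main theorems are proved in Sections \ref{Smain} and \ref{Storus}, and Section \ref{Sopen} lists some questions. Appendix \ref{Aworst} treats worst-case profiles, and Appendix \ref{Agauss} proves a Gaussian inequality.

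\section{Preliminary estimates}\label{Sprel}

Place finitely many particles on the cylinder, and let each walk until it settles outside the current cluster. We use two standard consequences of the construction of Diaconis and Fulton \cite{DF}.
\begin{itemize}
\item[(P1)] The law of the final cluster does not depend on the order in which particles move. In particular, particles may be paused and restarted.
\item[(P2)] The final cluster is stochastically increasing in the initial cluster and in the collection of particles.
\end{itemize}

\begin{Notation}
Constants $c,C>0$ may change from line to line and do not depend on $(V,P)$. All statements are for $N$ large. We write $\langle\cdot,\cdot\rangle$ for the inner product with respect to the uniform probability on $V$. We fix a real orthonormal eigenbasis $(\varphi_k)$ of $P$ with $\varphi_0=1$. Sums over $k$ omit $k=0$.
\end{Notation}

By \eqref{defs}, the functions $f_k(x,y)=\varphi_k(x)e^{q_ky}$ are harmonic for the walk. Also $q_k<2$ and $q_k\asymp\sqrt{1-\lambda_k}$. By transitivity every function of the matrix $P$ has constant diagonal. Hence, for any function $F$ and any $x\in V$,
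\begin{equation}\label{trans}
\sum_kF(q_k)\varphi_k(x)^2=\sum_kF(q_k).
\end{equation}

\begin{Lemma}\label{LK}
Let $K$ be the symmetric matrix with $K\varphi_k=e^{-q_k}\varphi_k$ for $k\geq 0$. The walk from $(x,y)$ first hits level $y+j$ at $(x',y+j)$ with probability $K^j(x,x')$. If the walk is killed at level $\rho$, its Green function is
\[ G\big((x',\rho-r'),(x,\rho-r)\big)=4\sum_{j=0}^{(r\wedge r')-1}K^{|r-r'|+2j+1}(x',x),\qquad r,r'\geq0 . \]
\end{Lemma}

\begin{proof}
The first claim is optional stopping for $f_k$, which is bounded on $R_{y+j}$. On the $k$th mode, the generator acts as $g\mapsto\frac14(g(y+1)+g(y-1))-\frac12\cosh(q_k)g(y)$. Its killed Green function is $2(e^{-q_k|r-r'|}-e^{-q_k(r+r')})/\sinh q_k$ for $k\geq1$, and $4(r\wedge r')$ for $k=0$. Both agree with the stated sum.
\end{proof}

In particular $K$ is doubly stochastic, so the starting level of the IDLA walkers is irrelevant. Set
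\[ \sigma^2=\frac1N\sum_k\frac1{q_k}=\frac2N\int_0^\infty Z(s)\,ds . \]

\begin{Lemma}\label{Lspec}
We have $\tau\geq\frac14\log N$, $q_1\tau\geq\frac13$ and $\frac14\leq\sigma^2\leq4\tau/\log N$. Moreover,
\begin{equation}\label{Zb}
\tfrac12e^{2q_1(\tau-s)}\leq Z(s)\leq N^{1-s/\tau}\quad(0\leq s\leq\tau),\qquad Z(s)\leq\tfrac12e^{-2q_1(s-\tau)}\quad(s\geq\tau).
\end{equation}
\end{Lemma}

\begin{proof}
The first two bounds follow from $(N-1)e^{-4\tau}\leq Z(\tau)$ and $e^{-2q_1\tau}\leq Z(\tau)$. The bound $\sigma^2\geq\frac14$ follows from $q_k<2$. In \eqref{Zb}, the middle inequality is the convexity of $\log Z$, and the other two use $q_k\geq q_1$. Integrating \eqref{Zb} gives $\sigma^2\leq2\tau/\log N+1/(2Nq_1)\leq4\tau/\log N$.
\end{proof}

\section{Maximal fluctuations}\label{Swidth}

Let $(B_t)$ be IDLA started from $R_0$, and put $\eta(h)=\sup_{t\geq0}\bbP(\wid(B_t)\geq h)$. We need the width to be $o(\tau)$, even when $\tau\asymp\log N$. This is why the rate $\kappa$ below is arbitrary.

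\begin{Theorem}\label{Twidth}
For every $\kappa\geq1$ there is $C(\kappa)$ such that, for $N\geq C(\kappa)$ and $h\geq0$,
\[ \eta(h)\leq N\exp\big(C(\kappa)\sigma^2-\kappa h\big). \]
If $P$ is the simple or lazy walk on a connected vertex-transitive graph, then for every $\gamma>0$ there is $C(\gamma)$ with $\eta(C(\gamma)\log N)\leq N^{-\gamma}$.
\end{Theorem}

For an integer $\rho\geq1$, let $B^\rho_t$ be the cluster obtained when each particle is paused, without settling, on reaching level $\rho$. Let $n_x$ be the number of particles paused at $(x,\rho)$. Set $B^\infty_t=B_t$. The next two lemmas are multiplicative versions of the counting arguments in \cite{LBG,AG}.

\begin{Lemma}\label{Lin}
Let $\alpha\geq1$, $N\geq4\alpha$ and $r=\lceil2\alpha\sigma^2\rceil$. For integers $0\leq y_0\leq t/N$ and $y_0+r\leq\rho\leq\infty$,
\[ \bbP(R_{y_0}\not\subset B^\rho_t)\leq N\exp\big(C(\alpha)\sigma^2-\alpha(t/N-y_0)\big). \]
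\end{Lemma}

\begin{proof}
Fix $z=(x,y)$ with $1\leq y\leq y_0$. Let $p(w)=G(w,z)/(4r)$, with killing at level $y+r$. By Lemma \ref{LK} and \eqref{trans},
\[ p\leq p(z)=\frac1r\sum_{j<r}K^{2j+1}(x,x)\leq\frac1N+\frac{\sigma^2}{2r}\leq\frac1{2\alpha}. \]
The sum of $p$ over a level is at most $1$, with equality on levels $\leq y$. On level $y-j$, $j\geq 0$, the sum of $(p-1/N)^2$ is at most $Z(j+1)/N$. Therefore $\sum_{R_y}(p-1/N)^2\leq\sigma^2/2$.

Let $Y_i$ be the position of the $i$th walker when it first settles, hits $z$, or hits level $y+r$. By optional stopping, $p(Y_i)$ has conditional mean $1/N$ given the earlier walks. Thus
\[ \E\prod_{i\leq t}(1-\alpha p(Y_i))=(1-\alpha/N)^t . \]
If $z\notin B_t^\rho$, those $Y_i$ which lie below level $y+r$ are distinct sites of positive level. The product is then at least $\prod_{w\in R_{y+r}\setminus R_0}(1-\alpha p(w))$.

On levels $1,\dots,y$ we use
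\[ \log(1-a)\geq\log(1-b)-\frac{a-b}{1-b}-2(a-b)^2,\qquad a,b\in[0,\tfrac12], \]
with $b=\alpha/N$. The linear terms cancel on each level. On the other $r$ levels we use $\log(1-a)\geq-2a$. So the product is at least $(1-\alpha/N)^{Ny}e^{-\alpha^2\sigma^2-2\alpha r}$, and Markov's inequality gives
\[ \bbP(z\notin B^\rho_t)\leq\exp\big(\alpha^2\sigma^2+2\alpha r-\alpha(t/N-y)\big). \]
Now sum over $z$, and use $\sigma^2\geq\frac14$ to absorb constants.
\end{proof}

\begin{Lemma}\label{Lcount}
For $\beta,D>0$ and integers $0\leq y_0\leq t/N$ and $\rho>y_0$,
\[ \bbP\big(R_{y_0}\subset B^\rho_t,\ \max_xn_x>D\big)\leq N(1+\beta)^{-D}\exp\big(\beta(t/N-y_0)+\beta^2\sigma^2/4\big). \]
\end{Lemma}

\begin{proof}
Fix $x$ and let $H(x',y)=K^{\rho-y}(x',x)$. Each level sum of $H$ equals $1$, and $\sum_{R_{y_0}}(H-1/N)^2\leq\sigma^2/2$. Let $Y_i$ be the site where the $i$th walker settles or is paused. As above, $\prod_{i\leq t}(1+\beta H(Y_i))$ has mean $(1+\beta/N)^t$. The second derivative of $\log(1+a)$ is at least $-1$ for $a\geq0$. Hence, on $\{R_{y_0}\subset B^\rho_t\}$, the product is at least
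\[ (1+\beta)^{n_x}\prod_{w\in R_{y_0}\setminus R_0}(1+\beta H(w))\geq(1+\beta)^{n_x}(1+\beta/N)^{Ny_0}e^{-\beta^2\sigma^2/4}. \]
Apply Markov's inequality and sum over $x$.
\end{proof}

The last ingredient adapts a recursion from \cite{LBG}.

\begin{Lemma}\label{Lrise}
Start from $R_\rho$ with $D$ particles at each site of level $\rho$. The final cluster meets level $\rho+\ell$ with probability at most $ND^\ell/\ell!$.
\end{Lemma}

\begin{proof}
By (P1) we may release the particles at independent uniform times in $[0,1]$, each completing its walk instantly. Let $u_j(s,x')$ be the probability that $(x',\rho+j)$ is occupied at time $s$, and let $u_j(s)=\sum_{x'}u_j(s,x')$.

Condition on a given particle at $(x,\rho)$ being released at time $s$. The cluster it meets is built by the other particles, so by (P2) it is dominated by the unconditioned cluster at time $s$. To settle on level $\rho+j+1$, the particle must first hit level $\rho+j$ at an occupied site. This has probability at most $\sum_{x'}K^j(x,x')u_j(s,x')$. Summing over all particles gives $u_{j+1}(s)\leq D\int_0^su_j$. Since $u_0=N$, we get $u_\ell(1)\leq ND^\ell/\ell!$.
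\end{proof}

\begin{proof}[Proof of Theorem \ref{Twidth}]
Choose in turn $\delta$ with $4e\delta=e^{-2\kappa}$, $\beta$ with $(1+\beta)^\delta=e^{2\kappa}$, $\e=\min(1/8,\kappa/\beta)$ and $\alpha=\kappa/\e$. Let $r$ be as in Lemma \ref{Lin}. The claim is trivial unless $h$ exceeds a large multiple of $\sigma^2$, so assume $h\geq\max(8r,1/\delta)$. Put
\[ y_0=\max(\lfloor t/N-\e h\rfloor,0),\qquad\rho=y_0+r,\qquad D=\lceil\delta h\rceil,\qquad\ell=\lceil h/2\rceil . \]
By Lemma \ref{Lin}, each of the events $\{R_{y_0}\not\subset B_t\}$ and $\{R_{y_0}\not\subset B^\rho_t\}$ has probability at most $Ne^{C(\kappa)\sigma^2-\kappa h}$; they are empty if $y_0=0$. The same bound holds for the event in Lemma \ref{Lcount}, because $t/N-y_0\leq\e h+1$.

On $\{\max_xn_x\leq D\}$, restart the paused particles. By (P2) and Lemma \ref{Lrise}, the cluster reaches level $\rho+\ell$ with probability at most $N(eD/\ell)^\ell\leq Ne^{-\kappa h}$. By (P1) this cluster has the law of $B_t$. Since $\rho+\ell-1\leq t/N+5h/8$, the first claim follows.

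For connected regular graphs, Lyons and Oveis Gharan \cite{LO} proved that $1-\lambda_k\geq ck^2/N^2$ for all $k$, with $c$ absolute. Hence $\sigma^2\leq C\log N$, which gives the second claim.
\end{proof}

\begin{Corollary}\label{Cwidth}
\emph{(i)} For every $\e>0$ and $N\geq C(\e)$, we have $\eta(\e s)\leq e^{-s}$ for all $s\geq\e\tau$. In particular there are integers $h=o(\tau)$ with $\eta(h)\to0$.

\emph{(ii)} $Q$ has a unique stationary law $\pi$. Moreover $Q^n(R_0,\cdot)\to\pi$ as $n\to\infty$, and $\pi(\wid\geq h)\leq\eta(h)$.

\emph{(iii)} Let $h$ be an integer and let $A_0\in\Omega$ have width at most $h$. Each of the inclusions $R_{n-2h}\subset A_{nN}$ and $A_{nN}\subset R_{n+2h-1}$ fails with probability at most $\eta(h)$.
\end{Corollary}

\begin{proof}
For (i), take $\kappa=1+(2+4/\e)/\e$ and use $\log N\leq4\tau$ and $\sigma^2=o(\tau)$.

For (ii), a lowest empty site can always be filled next. So $R_0$ is accessible from every state, and $Q(R_0,R_0)>0$. There are finitely many profiles of each width in $\Omega$, so the laws $Q^n(R_0,\cdot)$ are tight by Theorem \ref{Twidth}. Thus the class of $R_0$ is positive recurrent and aperiodic, and it is the only recurrent class.

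For (iii), compare with the processes started from $R_{-h}$ and $R_h$, using (P2).
\end{proof}

\section{The harmonic moments}\label{Smom}

For $k\geq1$ define
\[ v_k=\frac N{1-e^{-2q_k}},\qquad g_k=\frac{f_k}{\sqrt{v_k}},\qquad a_k(A)=\sum_{w\in A}g_k(w). \]
Then $v_k\leq3N/q_k\leq9N\tau$. For integer $y$ we have $a_k(R_y)=0$ and
\begin{equation}\label{orth}
\sum_{w\in R_y}g_k(w)g_l(w)=\delta_{kl}\,e^{2q_ky}.
\end{equation}
Shifting a profile down by $n$ levels multiplies $a_k$ by $e^{-q_kn}$. Each $g_k$ is harmonic and has mean zero on every level, so $a_k(A_t)$ is a martingale, as in \cite{JLS3}.

\begin{Lemma}\label{Lmom}
Let $A_0\subset R_{\rho-1}$ be a profile, and let $\hat A_t$ be the process stopped when it first meets level $\rho$. For real $b_k$,
\[ \E\Big(\sum_kb_k\big(a_k(\hat A_t)-a_k(A_0)\big)\Big)^2\leq\sum_kb_k^2e^{2q_k\rho}. \]
If $A_0=R_y$ for some integer $y$, then also
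\[ \E\Big(\sum_kb_k\Big(a_k(\hat A_t)^2-\sum_{w\in\hat A_t\setminus A_0}g_k(w)^2\Big)\Big)^2\leq16\sum_kb_k^2e^{4q_k\rho}. \]
\end{Lemma}

\begin{proof}
The sites added to $\hat A$ are distinct and lie in $R_\rho$. The first bound thus follows from \eqref{orth} and the orthogonality of martingale increments.

Put $F_i(w)=\sum_kb_kg_k(w)a_k(\hat A_i)$. The second quantity in brackets is a martingale, with increments $2F_{i-1}(X_i)$ up to the stopping time. By Doob's inequality and the first bound, its second moment is at most
\[ 4\sum_{w\in R_\rho}\E\max_{i\leq t}F_i(w)^2\leq16\sum_{w\in R_\rho}\sum_kb_k^2g_k(w)^2e^{2q_k\rho}. \]
Now use \eqref{orth} again.
\end{proof}

Let $W_b(A)=\sum_kb_k\big(a_k(A)^2-\sum_{w\in A}g_k(w)^2\big)$. Write $\E_n$ for expectation under $Q^n(R_0,\cdot)$, and $\E_\infty$ for expectation under $\pi$. Apply Lemma \ref{Lmom} with $A_0=R_{-n}$, $t=nN$ and $\rho=h\geq1$. This gives
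\begin{align}
\E_n\Big[\Big(\sum_kb_ka_k\Big)^2;\ \wid<h\Big]&\leq\sum_kb_k^2e^{2q_kh},\label{m1}\\
\E_n\Big[\Big(W_b+\sum_kb_ke^{-2q_kn}\Big)^2;\ \wid<h\Big]&\leq16\sum_kb_k^2e^{4q_kh}.\label{m2}
\end{align}
Since $\{\wid<h\}$ is a finite subset of $\Omega$, both bounds also hold for $n=\infty$.

\begin{Proposition}\label{Plow}
Let $n\geq h\geq1$ be integers. If $A,A'\in\Omega$ have width at most $h$, then
\begin{equation}\label{low}
\|Q^n(A,\cdot)-Q^n(A',\cdot)\|\geq1-2\eta(h)-\frac8{\Lambda},\qquad\Lambda=\sum_k\big(a_k(A)-a_k(A')\big)^2e^{-2q_k(n+2h)}.
\end{equation}
Suppose further that $\eta(h)\to0$ as $N\to\infty$. Then $\Dt(n)\to1$ if $Z(n+3h)\to\infty$, and $\Df(n)\to1$ if $Z(2n+2h)\to\infty$.
\end{Proposition}

\begin{proof}
Let $\rho=n+2h$ and $b_k=(a_k(A)-a_k(A'))e^{-2q_k\rho}$. The values of $\sum_kb_ka_k$ at $A$ and $A'$ differ by $\Lambda$. Along each stopped process, the change in this statistic has second moment at most $\Lambda$, by Lemma \ref{Lmom}. So the change reaches $\Lambda/2$ in modulus with probability at most $4/\Lambda$. With Corollary \ref{Cwidth}(iii), this proves \eqref{low}.

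Next let $A,A'$ be independent with law $\pi$, and take $b_k=e^{-2q_k\rho}$. If both widths are less than $h$, then both profiles contain $R_{-h}$, and \eqref{orth} gives
\[ \Lambda\geq2Z(n+3h)+W_b(A)+W_b(A')-2\sum_kb_ka_k(A)a_k(A'). \]
By \eqref{m2}, and by \eqref{m1} used twice, each of the last three terms has second moment at most $16Z(2n+2h)\leq16Z(n+3h)$ on this event. So $\Lambda\to\infty$ in probability if $Z(n+3h)\to\infty$.

Finally take $b_k=e^{-2q_k(n+2h)}$ and write $z=Z(2n+2h)$. By \eqref{m2}, $W_b=O(\sqrt z)$ in probability under $\pi$, whereas $W_b=-z+O(\sqrt z)$ in probability under $Q^n(R_0,\cdot)$. This separates the two laws when $z\to\infty$.
\end{proof}

The slow modes are asymptotically Ornstein--Uhlenbeck processes. Related statements appear in \cite{JLS3,BSY}. We prove the version that we need in the manner of \cite{S1}.

\begin{Lemma}\label{Lclt}
Let $N\to\infty$, and let $A\in\Omega$ be deterministic with $\wid(A)=o(\tau)$. Suppose that, for $k$ in a fixed finite set, $q_k\tau=O(1)$ and $q_kn\to\theta_k\in(0,\infty]$. Under $Q^n(A,\cdot)$, the variables $a_k-e^{-q_kn}a_k(A)$ converge jointly to independent centred Gaussians with variances $1-e^{-2\theta_k}$. Under $\pi$, these $a_k$ converge to independent standard Gaussians.
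\end{Lemma}

\begin{proof}
We use McLeish's theorem \cite{McL} in the following form. If the entries of a martingale difference array are bounded by constants tending to zero, and their sum of squares tends to $s^2$ in probability, then their sum converges in law to $\cN(0,s^2)$.

Choose $h=o(\tau)$ with $h\geq\wid(A)$ and $\eta(h)\to0$, and stop the process at level $n+2h$. Since $|\varphi_k|\leq\sqrt N$, the increments $e^{-q_kn}g_k(X_i)$ are bounded by $e^{2q_kh}\sqrt{2q_k}\to0$. With probability tending to one, the process is not stopped by time $nN$, and $A_{nN}\setminus A$ differs from $R_n\setminus R_0$ only within
\[ (R_{n+2h}\setminus R_{n-2h})\cup(R_h\setminus R_{-h}). \]
The sum of $e^{-2q_kn}g_k^2$ over this set is $O(q_kh)=o(1)$. By \eqref{orth} and the Cauchy--Schwarz inequality,
\[ \sum_{i\leq nN}e^{-(q_k+q_l)n}g_k(X_i)g_l(X_i)\to\delta_{kl}(1-e^{-2\theta_k}) \]
in probability. Apply McLeish's theorem to linear combinations. For the last claim take $A=R_0$, with $n$ so large that $n/\tau\to\infty$ and $\Df(n)\to0$.
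\end{proof}

\section{From moments to total variation}\label{Scoup}

Fix integers $h,m\geq1$ and $n\geq m+3h$, and put $y=n-m-2h$ and $M=Nm$. Let $(\xi_k)$ be independent standard complex Gaussians, so that $\E|\xi_k|^2=1$. For $A\in\Omega$ of width at most $h$, define
\[ \zeta_w=\frac1{\sqrt M}\sum_ke^{-q_ky}f_k(w)\,\xi_k,\qquad\Pi_A=\prod_{w\in A\setminus R_{-h}}(1+\zeta_w). \]
All our upper bounds come from the following comparison.

\begin{Proposition}\label{Pcoup}
If $A,A'\in\Omega$ have width at most $h$, then
\begin{align}
\|Q^n(A,\cdot)-Q^n(A',\cdot)\|&\leq\eta(h)+\big(\E|\Pi_A-\Pi_{A'}|^2\big)^{1/2},\label{c1}\\
\|Q^n(A,\cdot)-Q^{n+h}(R_0,\cdot)\|&\leq\eta(h)+\big(\E|\Pi_A|^2-1\big)^{1/2}.\label{c2}
\end{align}
\end{Proposition}

\begin{proof}
Regard $A$ as the cluster $R_{-h}$ together with $J=Nh$ paused particles, one at each site of $A\setminus R_{-h}$. By (P1) we may proceed in the following order.
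\begin{enumerate}
\item Release $N(n-m)$ of the new particles. This stage does not involve $A$, and it fills $R_y$ except with probability $\eta(h)$.
\item Run the $J$ paused particles and the other $M$ new particles until they hit level $y$. If $R_y$ is filled, none of them settles, since $y\geq h$.
\item Let all particles finish their walks.
\end{enumerate}
Given the first stage, the law of the outcome depends only on the unordered positions after the second stage. It is therefore enough to compare these positions, listed in a uniformly random order.

The new particles arrive uniformly on level $y$. By Lemma \ref{LK}, the particle from $w$ arrives with density $1+u_w$ relative to the uniform law, where $u_w=\sum_ke^{-q_ky}f_k(w)\varphi_k$. Note that $u_w$ has mean zero and that $\langle u_w,u_{w'}\rangle=M\,\E\zeta_w\overline{\zeta_{w'}}$.

Let $T=J+M$ and $(T)_j=T(T-1)\cdots(T-j+1)$. The randomly ordered list has density $\sum_{j=0}^JL_j$ relative to the uniform law on $V^T$, where
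\[ L_j(x_1,\dots,x_T)=\frac1{(T)_j}\sum_{\substack{I\subset A\setminus R_{-h}\\ \#I=j}}\ \sum_{\iota}\ \prod_{w\in I}u_w(x_{\iota(w)}) \]
and $\iota$ runs over injections of $I$ into $\{1,\dots,T\}$. Define $L'_j$ from $A'$ in the same way. Two products are orthogonal unless their injections have the same range. So terms of different degrees are orthogonal, and in $L^2(V^T)$
\[ \langle L_j,L_j'\rangle=\frac1{(T)_j}\sum_{\#I=\#I'=j}\ \sum_{\substack{\chi:I\to I'\\ \text{bijective}}}\ \prod_{w\in I}\langle u_w,u_{\chi(w)}\rangle=\frac{M^j}{(T)_j}\,\E\,\Pi_A^{(j)}\overline{\Pi_{A'}^{(j)}} . \]
Here $\Pi^{(j)}_A$ is the part of $\Pi_A$ that is homogeneous of degree $j$ in $\xi$, and the last step is Wick's formula for complex Gaussians. Parts of different degrees are again orthogonal, and $(T)_j\geq M^j$ for $j\leq J$. Using the identity for the pairs $(A,A)$, $(A,A')$ and $(A',A')$, we find that the squared $L^2$ distance between the two densities is
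\[ \sum_{j\leq J}\frac{M^j}{(T)_j}\,\E\big|\Pi_A^{(j)}-\Pi_{A'}^{(j)}\big|^2\leq\E|\Pi_A-\Pi_{A'}|^2 . \]
This proves \eqref{c1}.

For \eqref{c2}, replace the paused particles of $A'$ by $J$ further new particles. The shifted outcome then has law $Q^{n+h}(R_0,\cdot)$, and $\Pi_{A'}$ is replaced by $1$. Finally, $\E\Pi_A=1$.
\end{proof}

To estimate $\Pi_A$, let $S_A=\sum\zeta_w$ and $U_A=\sum|\zeta_w|^2$, with sums over $A\setminus R_{-h}$. Then $S_A=M^{-1/2}\sum_k\sqrt{v_k}\,a_k(A)e^{-q_ky}\xi_k$. Using $v_k\leq9N\tau$ and \eqref{trans},
\begin{equation}\label{SU}
\E|S_A|^2\leq\frac{9\tau}m\sum_ka_k(A)^2e^{-2q_ky},\qquad\E U_A\leq\frac hm\,Z(y-h).
\end{equation}
The variable $U_A/\E U_A$ is a convex combination of standard exponential variables. By Jensen's inequality, $\E e^{pU_A}\leq(1-p\,\E U_A)^{-1}$ whenever $0<p\,\E U_A<1$. Also $|1+z|^2\leq e^{2\Re z+|z|^2}$, so $|\Pi_A|\leq e^{\Re S_A+U_A/2}$. For such $p$, the Cauchy--Schwarz inequality gives
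\begin{equation}\label{Pimom}
\E|\Pi_A|^p\leq\exp\big(\tfrac{p^2}2\E|S_A|^2\big)\,(1-p\,\E U_A)^{-1/2}.
\end{equation}

For the flat profile we need a bound that remains useful when $\E U_A$ is large. The following one is proved in Appendix \ref{Agauss}.

\begin{Lemma}\label{Lgauss}
Let $\zeta_1,\dots,\zeta_J$ be real linear combinations of the $\xi_k$ with $\sum_i\zeta_i=0$. Put $\Gamma_{ij}=\E\zeta_i\overline{\zeta_j}$ and $\omega^2=\sum_{i,j}\Gamma_{ij}^2$. There are absolute constants $c,C$ such that, if $\omega\leq c$ and $\max_i\Gamma_{ii}\leq\delta\leq1$, then
\[ \E\prod_i|1+\zeta_i|^2\leq\exp\big(C\omega^2+CJe^{-c/\delta}\big). \]
\end{Lemma}

\section{The forgetting time}\label{Smain}

\begin{Theorem}\label{Tmain}
Consider any sequence of bases with $N\to\infty$, and let $\Delta$ be either $\Dt$ or $\Df$.
\begin{itemize}
\item[(a)] $\Delta(n)\to1$ if $n/\tau\to0$, and $\Delta(n)\to0$ if $n/\tau\to\infty$.
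\item[(b)] If $q_1\tau\to\infty$, then for fixed $\theta>0$,
\[ \Dt(\lfloor\theta\tau\rfloor)\to\begin{cases}1,&\theta<1,\\0,&\theta>1,\end{cases}\qquad\quad
\Df(\lfloor\theta\tau\rfloor)\to\begin{cases}1,&\theta<1/2,\\0,&\theta>1/2.\end{cases} \]
\item[(c)] If $q_1\tau$ is bounded, then $\liminf\Delta(\lfloor\theta\tau\rfloor)>0$ for every $\theta>0$.
\end{itemize}
\end{Theorem}

Applied along subsequences, (a) and (c) rule out cutoff unless $q_1\tau\to\infty$.

\begin{proof}
\emph{Upper bound for typical profiles.} Fix $\e>0$, take $h=m=\lceil\e\tau\rceil$, and suppose that $Z(n-4h)\to0$. Note that $y-h=n-4h$, and that $\eta(h)\to0$ by Corollary \ref{Cwidth}. By \eqref{SU} and \eqref{m1},
\[ \max_{\wid(A)<h}\E U_A\leq Z(n-4h),\qquad\sum_{\wid(A)<h}\pi(A)\,\E|S_A|^2\leq\frac9\e\,Z(n-4h). \]
So \eqref{c2} and \eqref{Pimom} show that $\|Q^n(A,\cdot)-Q^{n+h}(R_0,\cdot)\|\to0$ in $\pi$-probability. The same holds for $A=R_0$, since $S_{R_0}=0$. By the triangle inequality and stationarity of $\pi$, both $\Dt(n)$ and $\Df(n)$ tend to zero.

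By \eqref{Zb}, this applies when $n/\tau\to\infty$, with $\e=1$. It also applies when $q_1\tau\to\infty$ and $n=\lfloor\theta\tau\rfloor$ with $\theta>1$, taking $\e=(\theta-1)/8$.

\smallskip
\emph{Upper bound for the flat profile.} Assume $q_1\tau\to\infty$ and $\theta>1/2$. Choose $\e\in(0,1/10)$ with $\theta'=2(1-5\e)\theta>1$. Define
\[ n_0=\lfloor\theta\tau\rfloor,\qquad h_j=\lceil\e n_j\rceil,\qquad n_{j+1}=n_j+h_j . \]
We apply \eqref{c2} with $A=R_0$, $n=n_j$ and $h=m=h_j$. Then $y=n_j-3h_j$, and $2y\geq\theta'(1+\e)^j\tau$ for all $j$ once $N$ is large.

The functions $f_k$ are orthogonal on $R_0\setminus R_{-h}$, with squared norms at most $Nh=M$. So the nonzero eigenvalues of the covariance matrix of $(\zeta_w)$ are bounded by the numbers $e^{-2q_ky}$, and $\omega^2\leq Z(2y)$. The diagonal entries are at most $Z(y)/M\leq1/(h\sqrt N)$, by \eqref{Zb} and $y\geq\tau/2$. Since $S_{R_0}=0$, Lemma \ref{Lgauss} gives
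\[ \E|\Pi_{R_0}|^2-1\leq C\big(Z(2y)+e^{-ch_j}\big). \]
Now sum \eqref{c2} over $j$, using $Q^{n_j}(R_0,\cdot)\to\pi$, Corollary \ref{Cwidth}(i) and \eqref{Zb}:
\[ \Df(n_0)\leq\sum_{j\geq0}\Big(e^{-n_j}+Ce^{-ch_j}+Ce^{-q_1\tau(\theta'(1+\e)^j-1)}\Big)\longrightarrow0 . \]

\smallskip
\emph{Lower bounds when $q_1\tau\to\infty$.} Let $n=\lfloor\theta\tau\rfloor$ and $h=\lceil\e\tau\rceil$, with $\e$ small in terms of $\theta$. By \eqref{Zb}, $Z(n+3h)\to\infty$ if $\theta<1$, and $Z(2n+2h)\to\infty$ if $\theta<1/2$. Proposition \ref{Plow} completes the proof of (b).

\smallskip
\emph{Lower bounds when $q_1\tau\to\gamma<\infty$.} Here $\gamma\geq1/3$, and we look only at $a_1$. Total variation is lower semicontinuous under weak convergence, so Lemma \ref{Lclt} gives
\[ \liminf\Df(\lfloor\theta\tau\rfloor)\geq\|\cN(0,1-e^{-2\gamma\theta})-\cN(0,1)\| . \]
By Skorokhod's theorem, we may realise independent stationary profiles $A,A'$ so that almost surely their widths are $o(\tau)$ and $(a_1(A),a_1(A'))\to(b,b')$, a pair of independent standard Gaussians. Lemma \ref{Lclt} and Fatou's lemma give
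\[ \liminf\Dt(\lfloor\theta\tau\rfloor)\geq\E\,\big\|\cN(e^{-\gamma\theta}b,1-e^{-2\gamma\theta})-\cN(e^{-\gamma\theta}b',1-e^{-2\gamma\theta})\big\| . \]
Both right-hand sides are positive, and both tend to $1$ as $\theta\to0$.

Every subsequence has a further subsequence along which $q_1\tau$ converges in $[1/3,\infty]$. The bounds just proved therefore give (c). Together with (b) and the monotonicity of $\Delta$, they also give the first half of (a).
\end{proof}

\begin{Remark}
Restricting to whole layers loses nothing. Observe two independent stationary processes after $s$ particles, and compare their conditional laws after $t\geq s$ particles. The mean distance is non-decreasing in $s$ and non-increasing in $t$, so $s$ and $t$ can be rounded to multiples of $N$.
\end{Remark}

\section{The limit profile on tori}\label{Storus}

Fix $d\geq1$, and let $P$ be the simple random walk on $V=\bbZ_L^d$. Constants may now depend on $d$. We index the modes by the nonzero integer vectors $k\in(-L/2,L/2]^d$, with
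\[ \varphi_k(x)=\cos\frac{2\pi k\cdot x}L+\sin\frac{2\pi k\cdot x}L,\qquad\lambda_k=\frac1d\sum_{i=1}^d\cos\frac{2\pi k_i}L . \]
Then $c|k|\leq Lq_k\leq C|k|$ and $Lq_k\to\gamma_k:=2\pi|k|/\sqrt d$. In particular $\tau\asymp L$.

Let $\sH$ be the space of real sequences $b=(b_k)_{k\in\bbZ^d\setminus\{0\}}$ such that $|b|_\e^2=\sum_kb_k^2e^{-\e|k|}$ is finite for all $\e>0$. These norms make $\sH$ a Polish space, in which a set bounded in every norm is relatively compact. For $d=1$ it can be identified with the holomorphic functions on $\{|z|>1\}$ vanishing at infinity, where the fluctuations of \cite{S1} live. We view $a(A)=(a_k(A))$ as an element of $\sH$ by padding with zeros.

The Ornstein--Uhlenbeck semigroup on $\sH$ and its stationary law are
\[ \cP_\theta(b,\cdot)=\bigotimes_k\cN\big(e^{-\gamma_k\theta}b_k,\,1-e^{-2\gamma_k\theta}\big),\qquad\cP_\infty=\bigotimes_k\cN(0,1). \]
Up to the normalisation of the modes, this is the stochastic heat equation with drift $-(-\Delta/d)^{1/2}$ on the unit torus, where $\Delta$ is now the Laplacian.

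Given laws $\nu_L$ on $\Omega$ and $\nu$ on $\sH$, write $\nu_L\Rightarrow\nu$ if, under $\nu_L$, $\wid(A)/L\to0$ in probability and $a(A)$ converges in law to $\nu$. For point masses we write $A_L\Rightarrow b$.

\begin{Theorem}\label{Ttorus}
Suppose that $\nu_L\Rightarrow\nu$, $\nu'_L\Rightarrow\nu'$ and $n/L\to\theta\in(0,\infty)$. Then
\begin{equation}\label{TVlim}
\|\nu_LQ^n-\nu_L'Q^n\|\longrightarrow\|\nu\cP_\theta-\nu'\cP_\theta\| .
\end{equation}
Moreover $\Df(n)\to\|\cP_\theta(0,\cdot)-\cP_\infty\|$ and, for independent standard Gaussians $(\cN_k)_{k\in\bbZ^d}$,
\[ \Dt(n)\longrightarrow\bbP\bigg(2\cN_0^2\leq\sum_{k\neq0}\frac{\cN_k^2}{e^{2\gamma_k\theta}-1}\bigg). \]
\end{Theorem}

The proof rests on two lemmas, in both of which $n/L\to\theta\in(0,\infty)$.

\begin{Lemma}\label{Lweak}
If $\nu_L\Rightarrow\nu$, then $\nu_LQ^n\Rightarrow\nu\cP_\theta$. Also $\pi\Rightarrow\cP_\infty$.
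\end{Lemma}

\begin{proof}
By Skorokhod's theorem it is enough to treat $A_L\Rightarrow b$. Choose $h=o(L)$ with $h\geq\wid(A_L)$ and $\eta(h)\to0$. Corollary \ref{Cwidth}(iii) controls the width, and Lemma \ref{Lclt} gives the finite-dimensional limits.

By Lemma \ref{Lmom}, outside a single event of probability at most $\eta(h)$, each $a_k-e^{-q_kn}a_k(A_L)$ has second moment at most $e^{4q_kh}\leq e^{C|k|h/L}$. Hence $|a|_\e$ is tight for every $\e>0$, which gives tightness in $\sH$. For $\pi$ use \eqref{m1} instead.
\end{proof}

\begin{Lemma}\label{Lfeller}
If $A_L\Rightarrow b$ and $A_L'\Rightarrow b$, then $\|Q^n(A_L,\cdot)-Q^n(A'_L,\cdot)\|\to0$.
\end{Lemma}

\begin{proof}
Drop the index $L$. Use \eqref{c1} with $m=\lfloor n/2\rfloor$ and with $h=o(L)$ exceeding both widths and such that $\eta(h)\to0$. Then $2q_ky\geq\e|k|$ for some fixed $\e>0$. By \eqref{SU}, $\E|S_A|^2$ is bounded and $\E U_A\to0$.

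On $\{U_A\leq1/4\}$ we have $|\sum_w\log(1+\zeta_w)-S_A|\leq U_A$. So $\Pi_A-e^{S_A}\to0$ in probability, and the same holds for $A'$. As in \eqref{SU},
\[ \E|S_A-S_{A'}|^2\leq\frac{9\tau}m\,|a(A)-a(A')|_\e^2\to0 . \]
Therefore $\Pi_A-\Pi_{A'}\to0$ in probability. By \eqref{Pimom} with $p=4$, the convergence also holds in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttorus}]
Lemma \ref{Lweak} and lower semicontinuity give the lower bound in \eqref{TVlim}.

For the upper bound fix $\delta\in(0,\theta)$. Let $(b,b')$ be a maximal coupling of $\nu\cP_{\theta-\delta}$ and $\nu'\cP_{\theta-\delta}$. By Lemma \ref{Lweak}, Skorokhod's theorem and gluing, we can construct on the same space profiles $A_L$ and $A_L'$ with laws $\nu_LQ^{n-\lfloor\delta L\rfloor}$ and $\nu'_LQ^{n-\lfloor\delta L\rfloor}$, such that $A_L\Rightarrow b$ and $A'_L\Rightarrow b'$ almost surely. By convexity,
\[ \|\nu_LQ^n-\nu_L'Q^n\|\leq\E\,\big\|Q^{\lfloor\delta L\rfloor}(A_L,\cdot)-Q^{\lfloor\delta L\rfloor}(A_L',\cdot)\big\| . \]
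By Lemma \ref{Lfeller}, the upper limit of the right-hand side is at most
\[ \bbP(b\neq b')=\|\nu\cP_{\theta-\delta}-\nu'\cP_{\theta-\delta}\| . \]

We now let $\delta\to0$. For fixed $b\in\sH$, the relative entropy of $\cP_{\theta-\delta}(b,\cdot)$ with respect to $\cP_\theta(b,\cdot)$ is a sum over $k$. Each term tends to zero, and for $\delta<\theta/2$ it is at most $C(\theta)(1+b_k^2)e^{-\gamma_k\theta}$. By Pinsker's inequality and dominated convergence, $\|\nu\cP_{\theta-\delta}-\nu\cP_\theta\|\to0$, and likewise for $\nu'$. This proves \eqref{TVlim}.

The limit of $\Df$ is the case $\nu_L=\delta_{R_0}$, $\nu_L'=\pi$. For $\Dt$, realise two independent stationary profiles so that almost surely $A_L\Rightarrow b$ and $A_L'\Rightarrow b'$, with $b,b'$ independent of law $\cP_\infty$. By \eqref{TVlim} and bounded convergence, $\Dt(n)\to\E\|\cP_\theta(b,\cdot)-\cP_\theta(b',\cdot)\|$. These two Gaussian laws have the same covariance, so for fixed $b,b'$ their distance is
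\[ \bbP\bigg(4\cN_0^2\leq\sum_k\frac{(b_k-b_k')^2}{e^{2\gamma_k\theta}-1}\bigg). \]
The differences $b_k-b_k'$ are independent $\cN(0,2)$ variables, which gives the formula.
\end{proof}

\section{Further developments}\label{Sopen}

\subsection*{The cutoff window}
Theorem \ref{Tmain}(b) locates the cutoff up to $o(\tau)$. Is the window of order at most $1/q_1$, and is the distance inside it given by a Gaussian formula?

\subsection*{Bases without symmetry}
Transitivity enters our proofs only through \eqref{trans}. Without it, the width should depend on the largest diagonal entries of the powers of $K$, whereas $Z$ sees only their trace. We do not know which of the two governs the forgetting time.

\appendix

\section{Worst-case profiles on the cycle}\label{Aworst}

Consider simple random walk on $\bbZ_N\times\bbZ$. Let $\Delta_h(n)$ be the maximum of $\|Q^n(A,\cdot)-Q^n(A',\cdot)\|$ over $A,A'\in\Omega$ of width at most $h$.

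\begin{Theorem}\label{Tworst}
Let $h\to\infty$ be integers with $h\leq N$, and let $n=\lfloor\frac\theta{2\pi}N\log h\rfloor$ with $\theta>0$ fixed. Then $\Delta_h(n)\to1$ if $\theta<1$, and $\Delta_h(n)\to0$ if $\theta>1$.
\end{Theorem}

By Theorem \ref{Twidth}, profiles of width at most $C(\gamma)\log N$ carry stationary mass at least $1-N^{-\gamma}$. All of them are thus forgotten after $(1+o(1))\frac1{2\pi}N^2\log\log N$ particles.

\begin{proof}
We have $q_1=(1+o(1))2\pi/N$ and $\eta(N)\to0$. We use Propositions \ref{Plow} and \ref{Pcoup} with $N$ in place of the width parameter.

Let $\theta>1$ and take $m=N$, so that $M=N^2$ and $y=n-3N$. If $\wid(A)\leq h$, then $A$ differs from $R_0$ in at most $2Nh$ sites, all in $R_h$. Hence $|\sum_{w\in A}f_k(w)|\leq2\sqrt2\,Nh\,e^{q_kh}$, and
\[ \E|S_A|^2\leq8h^2Z(n-4N),\qquad\E U_A\leq Z(n-4N). \]
Also $Z(n-4N)\leq Z(N)e^{-2q_1(n-5N)}=h^{-2\theta+o(1)}$. So \eqref{c2} and \eqref{Pimom} give $\Delta_h(n)\to0$.

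Let $\theta<1$ and $A'=R_0$. Obtain $A$ from $R_0$ by raising $\lfloor N/8\rfloor$ columns where $\varphi_1\geq1$ by $h$, and lowering the same number of columns where $\varphi_1\leq0$ by $h$. Since $v_1\asymp N^2$, we have $a_1(A)\geq ch$. In \eqref{low}, therefore,
\[ \Lambda\geq ch^2e^{-2q_1(n+2N)}=h^{2-2\theta+o(1)}\to\infty. \qedhere \]
\end{proof}

\section{Proof of Lemma \ref{Lgauss}}\label{Agauss}

Let $\psi_0(z)=\log|1+z|^2-2\Re z$, so that $\psi_0(z)\leq|z|^2$. Take a smooth radial function $0\leq\chi\leq1$, equal to $1$ on $\{|z|\leq1/4\}$ and to $0$ on $\{|z|\geq1/2\}$. Put
\[ \psi=\chi\psi_0+(1-\chi)|z|^2,\qquad F=\sum_i\psi(\zeta_i). \]
Then $\psi\geq\psi_0$ and $\psi$ has bounded second derivatives. Since $\sum_i\zeta_i=0$, we have $\prod_i|1+\zeta_i|^2\leq e^F$.

On circles of radius less than $1$ about the origin, $\psi_0$ has no Fourier modes of order $0$ or $\pm1$. Each $\zeta_i$ is rotation invariant, so
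\[ \E\psi(\zeta_i)=\E\big[(1-\chi(\zeta_i))|\zeta_i|^2\big]\leq Ce^{-c/\delta},\qquad\E\big[\zeta_i\psi(\zeta_i)\big]=0 . \]
Thus $\E F\leq CJe^{-c/\delta}$, and Gaussian integration by parts gives $\E\nabla\psi(\zeta_i)=0$.

For jointly Gaussian vectors $X,Y$ in $\mathbb R^2$ and Lipschitz functions $f,g$, Gaussian interpolation gives
\[ |\operatorname{Cov}(f(X),g(Y))|\leq\operatorname{Lip}(f)\operatorname{Lip}(g)\sum_{a,b}|\operatorname{Cov}(X_a,Y_b)| . \]
Since $\nabla\psi$ is Lipschitz, it follows that $|\E\,\nabla\psi(\zeta_i)\cdot\nabla\psi(\zeta_j)|\leq C|\Gamma_{ij}|$.

Now regard $F$ as a function of the standard real Gaussian vector formed by the real and imaginary parts of the $\sqrt2\,\xi_k$. Then
\[ \E|\nabla F|^2=\frac12\sum_{i,j}\Gamma_{ij}\,\E\,\nabla\psi(\zeta_i)\cdot\nabla\psi(\zeta_j)\leq C\omega^2 . \]
The Hessian of $F$ has operator norm at most $C\|\Gamma\|_{\rm op}\leq C\omega$. So $|\nabla F|$ is $C\omega$-Lipschitz, with mean at most $C\omega$. Gaussian concentration gives $\E\exp(c|\nabla F|^2/\omega^2)\leq2$ for an absolute constant $c>0$.

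Finally, the Maurey--Pisier inequality \cite{Pi} states that $\E e^{F-\E F}\leq\E\exp(\frac{\pi^2}8|\nabla F|^2)$. For $\omega$ small, Jensen's inequality bounds the right-hand side by $e^{C\omega^2}$. Together with the bound on $\E F$, this proves the lemma. \qed

\end{document}
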